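\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Op}{D_{\phi,\varphi}^{n}}

\title[A short proof of the dyadic criteria]
{A short proof of the dyadic criteria for\\
weighted composition--differentiation operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of the Sun--Liu criteria for weighted
composition--differentiation operators between $F(p,q,s)$ spaces, with the
norm and essential-norm estimates, for all admissible parameters. One
counting bound on the dyadic tree gives sampling, synthesis and compact
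approximation. One induction evaluates the sequence condition in both
exponent ranges. The same proof covers mixed-norm sources with Hardy or
derivative Hardy targets.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Notation and function spaces}

Write $\D$ for the unit disk, $\T$ for its boundary, $H(\D)$ for the analytic
functions on $\D$, and $dA$ for area measure of total mass one. A weight
$\phi\in H(\D)$, an analytic map $\varphi:\D\to\D$ and an integer $n\ge0$
determine the operator
\[
 \Op f=\phi\cdot(f^{(n)}\circ\varphi).
\]

\emph{The $F(p,q,s)$ spaces.}
A triple of real numbers $(p,q,s)$ is \emph{admissible} if $p>0$, $q>-2$,
$s\ge0$ and $q+s>-1$. With $\sigma_a(z)=(a-z)/(1-\overline az)$, Zhao's
space $F(p,q,s)$ \cite{Zhao} is given by the quasi-norm
\[
 \|f\|_{F(p,q,s)}^p=|f(0)|^p+\sup_{a\in\D}\int_\D|f'(z)|^p(1-|z|^2)^q
 (1-|\sigma_a(z)|^2)^s\,dA(z).
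\]

\emph{Hardy, mixed-norm and derivative spaces.}
Let $M_p(g,t)$ be the $L^p$ mean of $g$ on $|z|=t$, so that
$\|g\|_{H^p}=\sup_{t<1}M_p(g,t)$. For $0<p,q\le\infty$ and $\alpha>0$, the
space $H(p,q,\alpha)$ is given by
\[
 \|g\|_{H(p,q,\alpha)}=\Bigl(\alpha q\int_0^1(1-t)^{\alpha q-1}
 M_p(g,t)^q\,dt\Bigr)^{1/q},
\]
read as $\sup_t(1-t)^\alpha M_p(g,t)$ if $q=\infty$. The spaces $S^r$ and
$S(p,q,\alpha)$ carry the quasi-norms $|f(0)|+\|f'\|_{H^r}$ and
$|f(0)|+\|f'\|_{H(p,q,\alpha)}$.

\emph{Conventions.}
The essential norm $\|\cdot\|_e$ is the distance to the compact operators.
Constants in $\lesssim$ and $\approx$ depend only on the space parameters
and the order of differentiation. Nonnegative quantities may be infinite,
and $0\cdot\infty=1/\infty=0$. Once a target exponent $0<r<\infty$ is fixed,
we put $p^*=\infty$ for $p\le r$ and $p^*=(1-r/p)^{-1}$ for $r<p\le\infty$.

\subsection{Background and earlier results}

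Sun and Liu \cite{SunLiu} characterized the bounded and the compact
operators $\Op$, $n\ge1$, between any two admissible $F$ spaces. Their
condition is computed from the symbols by an explicit dyadic formula. They
proved parallel theorems for mixed-norm sources, where the embedding problem
with finite indices had been solved by Pel\'aez, R\"atty\"a and Sierra
\cite{PRS}.

The closest other work has source exponent two. Hu and Zhou \cite{HuZhou}
described the derivative embeddings of $Q_s=F(2,0,s)$ into weighted $L^2$
spaces, using the Bergman projection on a tent space and linear programming
duality. Hu, Luo, Xiao and Zhou \cite{HLXZ} treated $Q_K$ spaces and all
target exponents; their criterion is a supremum of the type \eqref{eq:V}
below. Cao, Jiang and Li \cite{CJL} built on this work to treat
$D^0_{\phi,\varphi}$ between $Q_s$ spaces. We know of no proof of the full
criteria other than that in \cite{SunLiu}.

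\subsection{Objectives, methods and contributions}

Our aim is a simpler proof of these criteria with no loss of generality.
Two arguments replace the long parts of the original proof.

The first is a bound for one positive matrix, Lemma~\ref{lem:majorant}. The
matrix is dominated by a geometric series in three shifts of the dyadic
tree, and the shifts are estimated by counting arcs. Sampling, synthesis and
the uniform boundedness of dilations then follow from pointwise
inequalities. This removes the kernel integral estimates, the
Carleson-kernel lemma, the Poisson integral, and the separate synthesis
proofs for $p\le1$, for $p>1$ and for mixed norms.

The second is a trimming induction, Lemma~\ref{lem:trim}. In \cite{SunLiu}
the sequence condition is evaluated by a greedy covering argument when the
target exponent is at least the source exponent, and by differentiating a
penalized concave maximization problem otherwise. We write the two
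recursions as one and treat them together.

In addition, reversing a single sign takes the place of Khintchine's
inequality. Only textbook facts are used without proof, such as Cauchy's
estimates, the submean inequality, Montel's theorem, H\"older's inequality
and Fatou's lemma.

\subsection{Organization of the paper}

The matrix bound and its consequences are in Section~\ref{sec:prelim}, and
the trimming argument is in Section~\ref{sec:sequence}. The main results,
Theorems~\ref{thm:bounded} and \ref{thm:essential}, follow in
Section~\ref{sec:F}. Section~\ref{sec:hardy} carries them over to mixed
norms.

\subsection{Scope and relation to earlier results}

\emph{Statements.}
Theorems~\ref{thm:bounded} and \ref{thm:essential} are
\cite[Theorems~6.1 and 6.2]{SunLiu}, and Proposition~\ref{prop:sequence} is
the dyadic form of the equivalence in \cite[Proposition~6.1]{SunLiu}.
Theorem~\ref{thm:hardy} combines \cite[Theorems~4.1, 4.2 and 5.1]{SunLiu}.
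All parameter ranges are the original ones. The further topics of that
paper, such as boundary measures, little spaces, multipliers and Schatten
classes, are not considered here.

\smallskip\noindent
\emph{Sources of the methods.}
No result of \cite{SunLiu} is assumed, but we keep its partition and three
of its devices: two consecutive kernel powers to separate the terms of the
product rule, dilations as compact approximants, and Fatou's lemma for the
lower essential-norm bound. Testing with random signs is Luecking's method
\cite{Luecking}. Lemma~\ref{lem:majorant} is an almost-diagonal estimate in
the sense of Frazier and Jawerth \cite{FJ}; see \cite{BHYY} for sharp
results on Besov-type spaces. Controlling a sequence space through its
shifts is the viewpoint of Hedberg and Netrusov \cite{HN}.
Lemma~\ref{lem:trim} adapts the upward trimming in the usual proof of
Frostman's lemma \cite[Theorem~8.8]{Mattila}. It is also related to resource
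allocation under tree constraints \cite{FG,Mjelde} and to Adams's duality
for Hausdorff content \cite{Adams}.

\section{Preliminaries}\label{sec:prelim}

Fix an admissible triple $(p,q,s)$. Put $A=(q+2)/p$ and fix an integer
$M>A+1+s/p$. Let $X$ be the space of derivatives of functions in
$F(p,q,s)$, with
\begin{equation}\label{eq:X}
 \|g\|_X^p=\sup_{a\in\D}\int_\D|g(z)|^p(1-|z|^2)^q
 (1-|\sigma_a(z)|^2)^s\,dA(z).
\end{equation}

\subsection{A fixed partition and three shifts}

Identify $\T$ with $[0,1)$. The letters $I,J,K,L$ denote half-open dyadic
arcs, $\T$ included, and $I_\pm$ are the two halves of $I$. Put
$\delta_I=8|I|$. \emph{Row $j$} consists of the arcs with $\delta_I=2^{-j}$,
where $j\ge-3$. The sets
\[
 Q_I=\{z\ne0:\ z/|z|\in I,\ \ \delta_I/2<1-|z|\le\delta_I\}
\]
partition $\D$ once the origin is added to $Q_{[0,1/8)}$. They are empty for
the seven arcs in the negative rows. With $\zeta_J$ the midpoint of $J$, let
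\[
 d(I,J)=|I|+|J|+\operatorname{dist}(I,J),\qquad
 \gamma_J(z)=\frac{|J|}{(1+|J|)\zeta_J-z}.
\]
Then $|\gamma_J|\le1$ on $\D$. Since $|1-te^{ix}|\approx1-t+|x|$ for
$0\le t\le1$ and $|x|\le\pi$,
\begin{equation}\label{eq:geometry}
 |1-\overline zw|\approx d(I,J)\quad(z\in Q_I,\ w\in Q_J),\qquad
 |\gamma_J(z)|\approx\frac{|J|}{d(I,J)}\quad(z\in Q_I).
\end{equation}

The \emph{neighbors} of $K$ are $K$ itself and the adjacent dyadic arcs of
the same length. Let $K(I,J)$ be the smallest $K\supseteq I$ that has a
neighbor containing $J$. Then
\begin{equation}\label{eq:ancestor}
 d(I,J)\ge\tfrac12|K(I,J)|.
\end{equation}
This is clear if $K(I,J)=I$. Otherwise no neighbor of the half $K'$ of
$K(I,J)$ containing $I$ contains $J$, so $|J|>|K'|$ or
$\operatorname{dist}(I,J)\ge|K'|$.

An \emph{array} is a family $c=(c_I)$ of nonnegative numbers. Set
\[
 \|c\|_E^p=\sup_L|L|^{-s}\sum_{I\subseteq L}c_I^p|I|^s .
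\]
This quasi-norm is monotone, and it equals $1$ on each coordinate vector;
in particular $c_I\le\|c\|_E$. Its power $\|\cdot\|_E^\kappa$ is countably
subadditive for $\kappa=\min\{1,p\}$.

\begin{lemma}\label{lem:majorant}
The operator
\[
 (\mathcal Wc)_I=\sum_J\frac{|I|^A|J|^{M-A}}{d(I,J)^M}\,c_J
\]
satisfies $\|\mathcal Wc\|_E\lesssim\|c\|_E$.
\end{lemma}

\begin{proof}
Let $(\mathsf Uc)_I$ be the maximum of $c$ over the two halves of $I$, let
$(\mathsf Nc)_I$ be its maximum over the neighbors of $I$, and let
$(\mathsf Pc)_I$ be its value at the parent of $I$ (zero if $I=\T$). Then
\begin{equation}\label{eq:shifts}
 \|\mathsf U\|^p\le2^s,\qquad\|\mathsf N\|^p\le9,\qquad
 \|\mathsf P^i\|^p\le\sum_{l=0}^i2^{l(1-s)}.
\end{equation}
For the first two bounds, replace each maximum of $p$th powers by their sum.
For the third, let $\|c\|_E\le1$ and consider
$\sum_{I\subseteq L}(\mathsf P^ic)_I^p|I|^s$. For $l<i$, the $2^l$ arcs of
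length $2^{-l}|L|$ contribute at most $2^{l(1-s)}|L|^s$, because $c\le1$.
All the shorter arcs together contribute
$2^{i(1-s)}\sum_{K\subseteq L}c_K^p|K|^s\le2^{i(1-s)}|L|^s$.

Now fix $I$, and group the arcs $J$ by the integers $i,k\ge0$ with
$|K(I,J)|=2^i|I|=2^k|J|$. A group has at most $3\cdot2^k$ members. For each
of them $c_J\le(\mathsf P^i\mathsf N\mathsf U^kc)_I$, and by
\eqref{eq:ancestor} the coefficient of $c_J$ is at most
$2^{M-iA-k(M-A)}$. Hence
\begin{equation}\label{eq:series}
 \mathcal Wc\le3\cdot2^M\sum_{i,k\ge0}2^{-iA}\,2^{-k(M-A-1)}\,
 \mathsf P^i\mathsf N\mathsf U^kc .
\end{equation}
Admissibility says that $Ap>\max\{0,1-s\}$, and $(M-A-1)p>s$ by the choice
of $M$. By \eqref{eq:shifts}, the quasi-norms of the terms in
\eqref{eq:series} therefore decay geometrically in $i$ and in $k$. Summing
their $\kappa$th powers proves the lemma.
\end{proof}

\subsection{Local estimates and compact approximation}

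For $g\in H(\D)$, define the array
$[g]_I=|I|^{A-2/p}\|g\|_{L^p(Q_I,dA)}$.

\begin{lemma}\label{lem:norm}
For every $g\in H(\D)$, one has $\|g\|_X\approx\|[g]\|_E$.
\end{lemma}

\begin{proof}
Let $a\in Q_I$. By \eqref{eq:geometry},
$1-|\sigma_a|^2\approx|I||J|/d(I,J)^2$ on $Q_J$. Thus the integral in
\eqref{eq:X} is comparable to
\[
 \Sigma_I=\sum_J\frac{|I|^s}{d(I,J)^{2s}}\,[g]_J^p|J|^s .
\]
For $s=0$ this equals $\|[g]\|_E^p$. Let $s>0$. Grouping the terms by
$K=K(I,J)$ and using \eqref{eq:ancestor} gives
\[
 \Sigma_I\le3\cdot4^s\|[g]\|_E^p\sum_{K\supseteq I}(|I|/|K|)^s
 \lesssim\|[g]\|_E^p .
\]
Keeping only $J\subseteq I$ gives
$\Sigma_I\gtrsim|I|^{-s}\sum_{J\subseteq I}[g]_J^p|J|^s$. This controls
every sum in the definition of $\|[g]\|_E$, since the sum for an arc in a
negative row splits into at most eight sums for arcs in row $0$.
\end{proof}

\begin{lemma}\label{lem:local}
\textup{(a)} For each integer $k\ge0$, the array
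$|I|^{A+k}\sup_{Q_I}|g^{(k)}|$ has $E$ quasi-norm $\lesssim\|g\|_X$. In
particular, the unit ball of $X$ is locally bounded.

\textup{(b)} If $g\in H(\D)$ and $|g|\le\sum_Jc_J|J|^{-A}|\gamma_J|^M$ on
$\D$, then $\|g\|_X\lesssim\|c\|_E$.

\textup{(c)} The dilations $C_\rho g(z)=g(\rho z)$, $0<\rho<1$, are compact
and uniformly bounded on $X$.
\end{lemma}

\begin{proof}
(a) Let $z\in Q_I$, and let $\Delta$ be the disk with center $z$ and radius
$|I|$. Cauchy's estimate and the submean inequality give
$|g^{(k)}(z)|\lesssim|I|^{-k-2/p}\|g\|_{L^p(\Delta)}$. If $Q_J$ meets
$\Delta$, then $|J|\approx d(I,J)\approx|I|$, and there are boundedly many
such $J$. Therefore
\begin{equation}\label{eq:pointwise}
 |I|^{A+k}|g^{(k)}(z)|\lesssim(\mathcal W[g])_I,\qquad z\in Q_I,
\end{equation}
and Lemmas~\ref{lem:majorant} and \ref{lem:norm} apply.

(b) By \eqref{eq:geometry}, $[g]\lesssim\mathcal Wc$. Use the same two
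lemmas.

(c) By \eqref{eq:geometry}, the case $k=0$ of \eqref{eq:pointwise} reads
$|g|\lesssim\sum_J[g]_J|J|^{-A}|\gamma_J|^M$. Since
$|1-w|\le2|1-\rho w|$ for $|w|\le1$, we have
$|\gamma_J(\rho z)|\le2|\gamma_J(z)|$. So $C_\rho g$ has the same majorant
up to a constant, and (b) gives $\|C_\rho g\|_X\lesssim\|g\|_X$. As
$|\gamma_\T|\ge1/3$, part (b) also gives
$\|g\|_X\lesssim\|g\|_{H^\infty}$. Finally, $C_\rho:X\to H^\infty$ is
compact by (a) and Montel's theorem.
\end{proof}

\section{Explicit evaluation of the sequence condition}\label{sec:sequence}

Fix $0<r<\infty$. For an array $v$ vanishing in the negative rows, let
\begin{equation}\label{eq:V}
 V(v)=\sup\Bigl\{\sum_Iv_Ic_I^r:\ \|c\|_E\le1\Bigr\}.
\end{equation}
By monotone convergence, finitely supported $c$ suffice.

We recall the explicit functional of \cite{SunLiu}. Put $\theta=r/p$,
$b_I=|I|^s$ and $h_I=v_I/b_I$, and for $t>0$ let
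\[
 \psi_I(t)=\begin{cases}
 b_I\mathbf 1_{\{t\le h_I\}},&r\ge p,\\
 b_I\min\{1,(\theta h_I/t)^{1/(1-\theta)}\},&r<p.
 \end{cases}
\]
Let $\mathcal T_N$ be the finite tree of arcs in rows $j\le N$. Set
$R_I^{(N)}=0$ for $I\notin\mathcal T_N$, and
\begin{equation}\label{eq:recursion}
 R_I^{(N)}=\min\bigl\{b_I,\ \psi_I+R_{I_-}^{(N)}+R_{I_+}^{(N)}\bigr\},
 \qquad I\in\mathcal T_N.
\end{equation}
For $r\ge p$ this is the covering rule of \cite{SunLiu}, except at the
finitely many points $t=h_I$. For $r<p$ it is the power rule of that paper,
because capping $\psi_I$ at $b_I$ does not change the minimum. Define
\begin{equation}\label{eq:C}
 \mathcal C_{p,s;r}(v)=\begin{cases}
 \|v\|_{\ell^{p^*}},&s=0,\\[1mm]
 \displaystyle\lim_{N\to\infty}\int_0^\infty R_\T^{(N)}(t)\,dt,&0<s\le1,\\[3mm]
 \sum_Iv_I,&s>1,
 \end{cases}
\end{equation}
with the value $\infty$ if $v$ has an infinite entry. The functions
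$R_I^{(N)}$ increase with $N$ and with $v$.

\begin{lemma}\label{lem:trim}
Suppose that the nonzero numbers $h_I$, $I\in\mathcal T_N$, are finite and
distinct, and put $\psi_I(0)=\psi_I(0+)$. There are $t_I\ge0$ such that the
numbers $x_I=\psi_I(t_I)$ satisfy
\[
 \sum_{J\subseteq I}x_J\le2b_I\quad(I\in\mathcal T_N),\qquad
 \sum_J\min\{x_J,\psi_J(t)\}\ge R_\T^{(N)}(t)\quad(t>0),
\]
where the sums run over $\mathcal T_N$.
\end{lemma}

\begin{proof}
We prove the statement for the subtree with root $I$, with $R_I^{(N)}$ in
place of $R_\T^{(N)}$, by induction from the leaves. Take the $t_J$ already
found in the subtrees of $I_-$ and $I_+$, if there are any, and put
$t_I=0$. Then
\[
 S(t):=\sum_{J\subseteq I}\min\{x_J,\psi_J(t)\}
 \ge\psi_I(t)+R_{I_-}^{(N)}(t)+R_{I_+}^{(N)}(t)\ge R_I^{(N)}(t).
\]
If $S(0+)=\sum_{J\subseteq I}x_J\le b_I$, we are done. Otherwise, since $S$
is nonincreasing, left-continuous and tends to zero at infinity, there is a
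largest $\tau>0$ with $S(\tau)\ge b_I$. At most one summand jumps at
$\tau$, and by at most $b_I$. Hence $S(\tau)\le2b_I$.

Replace every $t_J$ by $\max\{t_J,\tau\}$, that is, every $x_J$ by
$\min\{x_J,\psi_J(\tau)\}$. The bounds for proper subarcs of $I$ persist,
and the total becomes $S(\tau)\le2b_I$. The function $S(t)$ becomes
$\min\{S(t),S(\tau)\}$, which is still at least $R_I^{(N)}(t)$ because
$S(\tau)\ge b_I$.
\end{proof}

\begin{proposition}\label{prop:sequence}
For $0<p,r<\infty$ and $s\ge0$, one has
$V(v)\approx\mathcal C_{p,s;r}(v)$.
\end{proposition}

\begin{proof}
An infinite entry makes both sides infinite, so assume that there is none.
If $s=0$, then $\|c\|_E=\|c\|_{\ell^p}$, and H\"older's inequality with its
case of equality gives $V(v)=\|v\|_{\ell^{p^*}}$. If $s>1$, then
$\sum_{I\subseteq L}|I|^s\lesssim|L|^s$. Thus $\|c\|_E\approx\sup_Ic_I$ and
$V(v)\approx\sum_Iv_I$.

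Let $0<s\le1$. Restrict $c$ to $\mathcal T_N$ and substitute
$x_I=c_I^pb_I$. The supremum in \eqref{eq:V} becomes
\[
 V_N=\sup\Bigl\{\sum_Iv_I(x_I/b_I)^\theta:\ x\ge0,\
 \sum_{J\subseteq I}x_J\le b_I\ \text{for all }I\in\mathcal T_N\Bigr\},
\]
and $V_N\uparrow V(v)$. Put $\eta=\min\{\theta,1\}$. For $0<y<b_I$, the set
$\{t>0:\psi_I(t)>y\}$ has length $\eta h_I(y/b_I)^{\eta-1}$ in both exponent
ranges. Integrating this over $0<y<x$ gives
\begin{equation}\label{eq:layer}
 \int_0^\infty\min\{x,\psi_I(t)\}\,dt=v_I(x/b_I)^\eta,
 \qquad0\le x\le b_I.
\end{equation}

If $x$ obeys the constraints defining $V_N$, then
$\sum_{J\subseteq I}\min\{x_J,\psi_J\}\le R_I^{(N)}$. Indeed, the sum is at
most $b_I$, and by induction it is at most
$\psi_I+R_{I_-}^{(N)}+R_{I_+}^{(N)}$. Since
$(x_I/b_I)^\theta\le(x_I/b_I)^\eta$, formula \eqref{eq:layer} gives
$V_N\le\int_0^\infty R_\T^{(N)}\,dt$.

Conversely, suppose that the nonzero $h_I$ are distinct, and take $x$ from
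Lemma~\ref{lem:trim}. Then $x/2$ obeys the constraints. Also
$(x_I/b_I)^\eta=(x_I/b_I)^\theta$, because $\psi_I$ takes only the values
$0$ and $b_I$ when $\theta\ge1$. By \eqref{eq:layer},
\[
 \int_0^\infty R_\T^{(N)}\,dt\le\sum_Iv_I(x_I/b_I)^\theta\le2^\theta V_N .
\]
In general, apply this to an array between $v$ and $2v$ whose nonzero $h_I$
are distinct. This costs a factor $2$. Now let $N\to\infty$.
\end{proof}

\section{Operators between \texorpdfstring{$F(p,q,s)$}{F(p,q,s)} spaces}
\label{sec:F}

\subsection{Boundedness and the norm}

Let $m\ge0$ be an integer, $u_0,u_1\in H(\D)$, and $\lambda$ a positive
Borel measure on $\D$. Put
\begin{equation}\label{eq:Tv}
 Tg=\sum_{\nu=0}^1u_\nu\cdot(g^{(m+\nu)}\circ\varphi),\qquad
 v_I=\sum_{\nu=0}^1\delta_I^{-r(A+m+\nu)}
 \int_{\varphi^{-1}(Q_I)}|u_\nu|^r\,d\lambda .
\end{equation}
Write $\langle g\rangle_I=\max_{\nu=0,1}|I|^{A+m+\nu}\sup_{Q_I}|g^{(m+\nu)}|$.
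Splitting $\D$ into the sets $\varphi^{-1}(Q_I)$, and using
Lemma~\ref{lem:local}(a), we obtain
\begin{equation}\label{eq:upper}
 \int_\D|Tg|^r\,d\lambda\lesssim\sum_Iv_I\langle g\rangle_I^r,\qquad
 \|\langle g\rangle\|_E\lesssim\|g\|_X .
\end{equation}
The next lemma supplies the converse.

\begin{lemma}\label{lem:test}
For each finitely supported array $c$ there is $g\in H(\D)$ with
\[
 |g|\le2\sum_Jc_J|J|^{-A}|\gamma_J|^M,\qquad
 \int_\D|Tg|^r\,d\lambda\gtrsim\sum_Jv_Jc_J^r .
\]
Consequently,
\begin{equation}\label{eq:embedding}
 \sup_{\|g\|_X\le1}\int_\D|Tg|^r\,d\lambda\approx V(v).
\end{equation}
\end{lemma}

\begin{proof}
Let $g_{J,k}=|J|^{-A}\gamma_J^k$ for $k=M,M+1$. Fix $z$ with
$\varphi(z)\in Q_J$, and put $\gamma=\gamma_J(\varphi(z))$ and
$y_\nu=|J|^{-A-m-\nu}u_\nu(z)$. Since $\gamma_J'=\gamma_J^2/|J|$,
\[
 Tg_{J,k}(z)=\frac{(k+m-1)!}{(k-1)!}\,\gamma^{k+m}
 \bigl[y_0+(k+m)\gamma y_1\bigr].
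\]
The two brackets differ by $\gamma y_1$, and $|\gamma|\approx1$. Hence
\begin{equation}\label{eq:two}
 \max_{k}|Tg_{J,k}(z)|\gtrsim|y_0|+|y_1| .
\end{equation}

Consider $g_\varepsilon=\sum_{J,k}\varepsilon_{J,k}c_Jg_{J,k}$ for the
finitely many choices of signs $\varepsilon_{J,k}=\pm1$ on the support of
$c$. Each has the required majorant. Reversing $\varepsilon_{J,k}$ changes
$Tg_\varepsilon(z)$ by $\pm2c_JTg_{J,k}(z)$. So
$|Tg_\varepsilon(z)|\ge c_J|Tg_{J,k}(z)|$ for at least half of the choices.
By \eqref{eq:two}, the average of $|Tg_\varepsilon(z)|^r$ over
$\varepsilon$ is $\gtrsim c_J^r(|y_0|^r+|y_1|^r)$. Integrate over
$\varphi^{-1}(Q_J)$ and sum over $J$. The average of
$\int|Tg_\varepsilon|^r\,d\lambda$ is thus $\gtrsim\sum_Jv_Jc_J^r$, and some
$g_\varepsilon$ does at least as well.

This and Lemma~\ref{lem:local}(b) give the lower bound in
\eqref{eq:embedding}. The upper bound is \eqref{eq:upper}.
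\end{proof}

Now let $(p_1,q_1,s_1)$ and $(p_2,q_2,s_2)$ be admissible, and let $n\ge1$.
Put $\beta=(q_1+2)/p_1+n-1$ and, for $a\in\D$,
\begin{align*}
 d\lambda_a(z)&=(1-|z|^2)^{q_2}(1-|\sigma_a(z)|^2)^{s_2}\,dA(z),\\
 v_{a,I}&=\delta_I^{-p_2\beta}\int_{\varphi^{-1}(Q_I)}|\phi'|^{p_2}\,d\lambda_a
 +\delta_I^{-p_2(\beta+1)}\int_{\varphi^{-1}(Q_I)}
 |\phi\varphi'|^{p_2}\,d\lambda_a .
\end{align*}

\begin{theorem}\label{thm:bounded}
For any two admissible triples, any $n\ge1$, any $\phi\in H(\D)$ and any
analytic $\varphi:\D\to\D$, these statements are equivalent:
\begin{enumerate}
 \item $\Op:F(p_1,q_1,s_1)\to F(p_2,q_2,s_2)$ is bounded.
 \item $\sup_{a\in\D}\mathcal C_{p_1,s_1;p_2}(v_a)<\infty$.
\end{enumerate}
Moreover,
\[
 \|\Op\|\approx\frac{|\phi(0)|}{(1-|\varphi(0)|^2)^\beta}
 +\Bigl(\sup_{a\in\D}\mathcal C_{p_1,s_1;p_2}(v_a)\Bigr)^{1/p_2}.
\]
\end{theorem}

\begin{proof}
Take $(p,q,s)=(p_1,q_1,s_1)$, $r=p_2$, $m=n-1$ and $Y=F(p_2,q_2,s_2)$, so
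that $\beta=A+m$. Let $Bg=\phi\cdot(g^{(m)}\circ\varphi)$. Then
$\Op f=B(f')$, and $Bg$ is the image under $\Op$ of the primitive of $g$
vanishing at $0$. Differentiation and this integration are contractions
between $F(p,q,s)$ and $X$. Hence $\Op$ and $B:X\to Y$ have the same norm
and the same essential norm.

With $u_0=\phi'$ and $u_1=\phi\varphi'$ in \eqref{eq:Tv}, we have
$(Bg)'=Tg$, so
\begin{equation}\label{eq:B}
 \|Bg\|_Y^r=|Bg(0)|^r+\sup_a\int_\D|Tg|^r\,d\lambda_a .
\end{equation}
Take the supremum over $\|g\|_X\le1$. By \eqref{eq:embedding} and
Proposition~\ref{prop:sequence}, the second term gives a quantity comparable
to $\sup_a\mathcal C_{p,s;r}(v_a)$. For the first term, use
\eqref{eq:embedding} with $(u_0,u_1)=(\phi,0)$ and with $\lambda$ the unit
mass at $0$. That array has at most one nonzero entry, so $V$ equals this
entry. It is finite and comparable to
$|\phi(0)|^r(1-|\varphi(0)|^2)^{-r\beta}$.
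\end{proof}

\subsection{Compactness and the essential norm}

Let $v^{\ge j}$ be the array obtained from $v$ by setting the entries in the
rows before $j$ equal to zero.

\begin{theorem}\label{thm:essential}
If the operator in Theorem~\ref{thm:bounded} is bounded, then
\[
 \|\Op\|_e\approx\lim_{j\to\infty}
 \Bigl(\sup_{a\in\D}\mathcal C_{p_1,s_1;p_2}(v_a^{\ge j})\Bigr)^{1/p_2}.
\]
It is compact exactly when this limit is zero.
\end{theorem}

\begin{proof}
Keep the notation of the preceding proof, and put
$\Lambda_j^r=\sup_aV(v_a^{\ge j})$. The $\Lambda_j$ are finite and decrease
to a limit $\Lambda$. The limit in the statement also exists by
monotonicity. By Proposition~\ref{prop:sequence}, we must show that
$\|B\|_e\approx\Lambda$.

For $\|g\|_X\le1$ let $h=g-C_\rho g$. Then $\|h\|_X\lesssim1$ by
Lemma~\ref{lem:local}(c). Since $v_{a,I}\le\Lambda_0^r$, formulas
\eqref{eq:upper} and \eqref{eq:B} give
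\[
 \|Bh\|_Y^r\lesssim|Bh(0)|^r
 +\Lambda_0^r\sum_{\delta_I>2^{-j}}\langle h\rangle_I^r+\Lambda_j^r .
\]
The sum has finitely many terms, and the unit ball of $X$ is locally
bounded. So the first two terms on the right tend to zero as
$\rho\uparrow1$, uniformly in $g$. As $BC_\rho$ is compact,
$\|B\|_e\lesssim\Lambda_j$ for every $j$.

For the reverse bound assume $\Lambda>0$. For each $j$, choose $a$ and a
finitely supported $c$, vanishing in the rows before $j$, with $\|c\|_E\le1$
and $\sum_Iv_{a,I}c_I^r\ge\Lambda^r/2$. Lemmas~\ref{lem:test} and
\ref{lem:local}(b) give $g_j$ with $\|g_j\|_X\lesssim1$,
$\|Bg_j\|_Y\gtrsim\Lambda$ and
\[
 |g_j(z)|\le2(1-|z|)^{-M}\sum_{\delta_J\le2^{-j}}|J|^{M-A}.
\]
Because $M-A>1$, both $g_j$ and $Bg_j$ tend to zero locally uniformly. Let
$\mathcal K:X\to Y$ be compact, and pass to a subsequence along which
$\mathcal Kg_j\to y$ in $Y$. By Fatou's lemma,
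\[
 \Lambda\lesssim\|Bg_j\|_Y\le\liminf_{i\to\infty}\|B(g_j-g_i)\|_Y
 \lesssim\|B-\mathcal K\|+\|\mathcal Kg_j-y\|_Y .
\]
Letting $j\to\infty$ proves $\Lambda\lesssim\|B\|_e$.

Finally, $Y$ is complete: a Cauchy sequence converges locally uniformly by
Lemma~\ref{lem:local}(a), and then in quasi-norm by Fatou's lemma. An
operator of essential norm zero maps the unit ball to a totally bounded
subset of $Y$, and is therefore compact.
\end{proof}

\section{Operators into Hardy and derivative Hardy spaces}\label{sec:hardy}

In this section $0<p,q\le\infty$, $\alpha>0$, $0<r<\infty$ and
$A=\alpha+1/p$. Let $\|c\|_{\ell^{p,q}}$ be the $\ell^q$ norm of the
sequence of $\ell^p$ norms of the rows of $c$. We consider three cases:
\[
\begin{array}{c|c|c|c|c}
 &\text{source and target}&n&m&(u_0,u_1)\\ \hline
 \text{(i)}&H(p,q,\alpha)\to H^r&n\ge0&n&(\phi,0)\\
 \text{(ii)}&S(p,q,\alpha)\to H^r&n\ge1&n-1&(\phi,0)\\
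 \text{(iii)}&S(p,q,\alpha)\to S^r&n\ge1&n-1&(\phi',\phi\varphi')
\end{array}
\]
For $0\le t<1$, let $\lambda_t$ be the rotation-invariant probability
measure on $|z|=t$, and let $v_t$ be the array \eqref{eq:Tv} with
$\lambda=\lambda_t$. Put $\omega=|\phi(0)|(1-|\varphi(0)|^2)^{-A-m}$ in case
(iii), and $\omega=0$ otherwise.

\begin{theorem}\label{thm:hardy}
In each case, $\Op$ is bounded if and only if
$\sup_t\|v_t\|_{\ell^{p^*,q^*}}<\infty$. If it is bounded, then
\[
 \|\Op\|^r\approx\omega^r+\sup_t\|v_t\|_{\ell^{p^*,q^*}},\qquad
 \|\Op\|_e^r\approx\lim_{j\to\infty}\sup_t\|v_t^{\ge j}\|_{\ell^{p^*,q^*}},
\]
and it is compact exactly when the limit is zero. The operator of order $n$
in case \textup{(ii)} has the same norm and essential norm as the operator
of order $n-1$ in case \textup{(i)}.
\end{theorem}

\begin{proof}
Take $X=H(p,q,\alpha)$, $E=\ell^{p,q}$, $\kappa=\min\{1,p,q\}$ and an
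integer $M>A+1$. The properties of $E$ listed before
Lemma~\ref{lem:majorant} still hold. Apart from these, the particular source
space entered our arguments at three points.

First, the shift bounds \eqref{eq:shifts} become $\|\mathsf U\|\le1$,
$\|\mathsf N\|\le3^{1/p}$ and $\|\mathsf P\|=2^{1/p}<2^A$. So
\eqref{eq:series} again proves Lemma~\ref{lem:majorant}.

Second, we check Lemma~\ref{lem:norm}. Put $\rho_j=1-2^{-j}$ and
$\mu_j=2^{-j\alpha}M_p(g,\rho_j)$ for $j\ge0$. Row $j$ of $[g]$ has $\ell^p$
norm
\[
 2^{-(j+3)(\alpha-1/p)}\|g\|_{L^p(\rho_j\le|z|<\rho_{j+1})}.
\]
Since integral means increase, this lies between constant multiples of
$\mu_j$ and $\mu_{j+1}$. The same is true of the mixed norm of $g$ taken
over $\rho_j\le t<\rho_{j+1}$ only. Hence
$\|[g]\|_E\approx\|\mu\|_{\ell^q}\approx\|g\|_X$.

Third, Proposition~\ref{prop:sequence} is replaced by
$V(v)=\|v\|_{\ell^{p^*,q^*}}$. To see this, apply H\"older's inequality with
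its case of equality within each row, and then to the sequence of row norms.

Lemmas~\ref{lem:local} and \ref{lem:test} now hold with their proofs
unchanged. Let $Y$ be the target and $Bg=\phi\cdot(g^{(m)}\circ\varphi)$. In
case (i), $B=\Op$. In the other cases $B:X\to Y$ has the same norm and
essential norm as $\Op$, as in the proof of Theorem~\ref{thm:bounded}; this
gives the last assertion. Formula \eqref{eq:B} becomes
\[
 \|Bg\|_{H^r}^r=\sup_t\int_\D|Tg|^r\,d\lambda_t
 \quad\text{or}\quad
 \|Bg\|_{S^r}^r\approx|Bg(0)|^r+\sup_t\int_\D|Tg|^r\,d\lambda_t .
\]
Both targets are complete, and Fatou's lemma applies to their quasi-norms.
The proofs of Theorems~\ref{thm:bounded} and \ref{thm:essential} therefore
apply with $t$ in place of $a$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams}
D.~R. Adams, \emph{A note on Choquet integrals with respect to Hausdorff
capacity}, Function Spaces and Applications (Lund, 1986), Lecture Notes in
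Math. 1302, Springer, 1988, 115--124.

\bibitem{BHYY}
F. Bu, T. Hyt\"onen, D. Yang and W. Yuan, \emph{Matrix-weighted Besov-type
and Triebel--Lizorkin-type spaces II: Sharp boundedness of almost diagonal
operators}, arXiv:2312.13548.

\bibitem{CJL}
W. Cao, Z. Jiang and S. Li, \emph{Weighted composition operators between
$Q_p$ spaces: boundedness and compactness}, arXiv:2611.20096.

\bibitem{FG}
A. Federgruen and H. Groenevelt, \emph{The greedy procedure for resource
allocation problems: necessary and sufficient conditions for optimality},
Oper. Res. \textbf{34} (1986), 909--918.

\bibitem{FJ}
M. Frazier and B. Jawerth, \emph{A discrete transform and decompositions of
distribution spaces}, J. Funct. Anal. \textbf{93} (1990), 34--170.

\bibitem{HN}
L.~I. Hedberg and Y. Netrusov, \emph{An axiomatic approach to function
spaces, spectral synthesis, and Luzin approximation}, Mem. Amer. Math. Soc.
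\textbf{188} (2007), no.~882.

\bibitem{HLXZ}
B. Hu, S. Luo, J. Xiao and X. Zhou, \emph{On the holomorphic differential
operator $\frac{d}{dz}:Q_K\to L^q(W\,dA)$}, arXiv:2607.28366.

\bibitem{HuZhou}
B. Hu and X. Zhou, \emph{A non-testing characterization of bounded and
compact composition operators on $\mathcal Q_p$ spaces}, arXiv:2606.08907.

\bibitem{Luecking}
D.~H. Luecking, \emph{Embedding theorems for spaces of analytic functions
via Khinchine's inequality}, Michigan Math. J. \textbf{40} (1993), 333--358.

\bibitem{Mattila}
P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces},
Cambridge University Press, 1995.

\bibitem{Mjelde}
K.~M. Mjelde, \emph{Resource allocation with tree constraints}, Oper. Res.
\textbf{31} (1983), 881--890.

\bibitem{PRS}
J.~\'A. Pel\'aez, J. R\"atty\"a and K. Sierra, \emph{Atomic decomposition
and Carleson measures for weighted mixed norm spaces}, J. Geom. Anal.
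\textbf{31} (2021), 715--747.

\bibitem{SunLiu}
J. Sun and J. Liu, \emph{Weighted composition--differentiation operators on
mixed-norm, derivative Hardy and $F(p,q,s)$ spaces}, arXiv:2610.19658.

\bibitem{Zhao}
R. Zhao, \emph{On a general family of function spaces}, Ann. Acad. Sci.
Fenn. Math. Diss. \textbf{105} (1996).

\end{thebibliography}
\end{document}
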